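\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
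\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\mmod}{mod}
\DeclareMathOperator{\id}{id}

\title{Gluing crepant resolutions of threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider categorical resolutions of a Gorenstein threefold which \'etale locally come from crepant resolutions, commutative or noncommutative. We prove that any two are equivalent, and that each is the derived category of a crepant resolution by an algebraic space. Thus the gluing construction by which Hu and Schimpf disproved Kuznetsov's uniqueness conjecture in dimension four has no counterpart in dimension three. The main step is to extend the braids which act along the curves of singularities across arbitrary special points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A surface has at most one crepant resolution. A threefold may have many, but Bridgeland proved that flops do not change their derived categories \cite{Br1}, as Bondal and Orlov had predicted \cite{BO}. Over an affine threefold, the noncommutative crepant resolutions of Van den Bergh have this same derived category \cite{V2, IR, IW}. Kuznetsov defined strongly crepant categorical resolutions, and conjectured that all such resolutions of a given variety are equivalent \cite[Conj.~4.10]{Ku}.

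A resolution has no nontrivial automorphisms over its base, but its derived category may have many. One can therefore cut the category along an open cover of the base and glue it back differently. Hu and Schimpf recently disproved Kuznetsov's conjecture in this way \cite[Thm.~A]{HS}. They construct two strongly crepant resolutions of a projective fourfold which are locally equivalent, compatibly with pullback from the base, and yet are not equivalent. Their fourfold is singular along a curve containing loops, and the new resolution has a spherical twist as monodromy around a loop.

Threefolds seem to offer the same ingredients. The singular locus may be a curve with many loops, and an Artin group acts by spherical twists along each branch. The known theorems in dimension three compare varieties and algebras, and do not apply to categories glued along derived equivalences. In this paper we show that such gluing nevertheless produces nothing new. Four is thus the smallest dimension in which the phenomenon of Hu and Schimpf occurs.

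\vspace{2mm}

We work over $\C$. Throughout, $Y$ is a normal Gorenstein variety of dimension three. We do not assume that it is quasi-projective, or that its singularities are isolated or compound Du Val. A {\em pointed $Y$-linear category} is a dg category $\cD$ with an action of $\Perf(Y)$ and a distinguished object $\cO$. Giving this object is the same as giving a $Y$-linear functor $\pi^*: \Perf(Y) \to \cD$. Equivalences are required to respect both structures.

\begin{definition} \label{def:lc}
A pointed $Y$-linear category is a {\em locally classical crepant resolution} if $Y$ has an \'etale cover by affine varieties $U = \Spec R$, over each of which the category is equivalent to one of the following.
\begin{enumerate}
\item $(\Perf(X), \cO_X)$, where $X \to U$ is a projective crepant resolution.
\item $(\Perf(\Lambda), e\Lambda)$, where $\Lambda = \End_R(R \oplus M)$ is a noncommutative crepant resolution and $e$ is the projection onto $R$.
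\end{enumerate}
\end{definition}

No condition is placed on the equivalences by which the local models are glued.

\begin{example}
The definition makes sense in any dimension. Both of the fourfold resolutions in \cite[Thm.~A]{HS} are locally classical, with respect to a cover by two Zariski open sets.
\end{example}

\subsection{Uniqueness}

\begin{theorem} \label{thm:main} (Theorem \ref{thm:unique} and Proposition \ref{prop:space})
Any two locally classical crepant resolutions of $Y$ are equivalent as pointed $Y$-linear categories. Each is equivalent to $(\Perf(X), \cO_X)$ for a proper crepant resolution $X \to Y$ by a smooth algebraic space.
\end{theorem}

\begin{corollary}
Let $X \to Y$ be a projective crepant resolution. A categorical resolution of $Y$ which is \'etale locally equivalent to $\Perf(X)$, linearly and compatibly with pullback, is globally equivalent to it.
\end{corollary}

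\begin{corollary}
If $Y$ is proper and $\omega_Y$ is trivial, then every locally classical crepant resolution of $Y$ is the derived category of a smooth proper three-dimensional algebraic space with trivial canonical bundle.
\end{corollary}

These results settle the passage from local to global in dimension three. They fall short of Kuznetsov's conjecture for threefolds in two respects. We do not prove that every strongly crepant resolution is locally classical, and we do not address the part of the conjecture which concerns minimality.

\subsection{Extension of braids}

Let $X \to Y$ be a projective crepant resolution, and let $\eta$ be the generic point of a curve in $\Sing Y$. The singularity transverse to this curve is Kleinian. Write $B_{\bar\eta}$ for the Artin group of its Dynkin diagram. The absolute Galois group of $\eta$ acts on the diagram, and we let $B_\eta \subseteq B_{\bar\eta}$ be the subgroup of invariants. It is the Artin group of the folded diagram \cite{Mi, Cr}.

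We identify $B_{\bar\eta}$ with the group of all germs at $\bar\eta$ of pointed linear autoequivalences (Proposition \ref{prop:stalk}). Theorem \ref{thm:main} rests on the fact that the invariant germs can be prescribed independently along the different curves.

\begin{theorem} \label{thm:introext} (Theorem \ref{thm:extend})
Suppose that $Y$ is quasi-projective. Then the group of pointed $Y$-linear autoequivalences of $\Perf(X)$ surjects onto $\prod_\eta B_\eta$.
\end{theorem}

When the singularity has constant type along a smooth curve, Szendr\H{o}i constructed an action of the Artin group on the derived category \cite{Sz}; see also \cite{Ho}. Twists attached to contractions with fibres of dimension at most one are studied in \cite{We, DW}, and the basic autoequivalence we use is of this kind. Theorem \ref{thm:introext} allows any number of branches to meet, and allows fibres of dimension two. We reach this generality by conjugating with flops, choosing a different birational model for each generator. We do not assert that the resulting lifts satisfy the braid relations.

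\section{Review}

We collect the known results on which the proof depends.

\subsection{Linear categories} \label{sec:linear}

Let $S$ be a separated noetherian scheme over $\C$. By an $S$-linear category we mean a small, idempotent complete, stable $\infty$-category which is a module over $\Perf(S)$. For $U \to S$ we put $\cD_U = \cD \otimes_{\Perf(S)} \Perf(U)$.

The ind-completions of these categories satisfy \'etale descent \cite{To}, \cite[App.~D]{Lu}. Since equivalences preserve compact objects, the spaces of pointed $U$-linear equivalences $\cD_U \to \cD'_U$ form an \'etale sheaf.

If $X \to S$ is projective and $U \to S$ is flat, then $\Perf(X)_U = \Perf(X_U)$. The $S$-linear endofunctors of $\Perf(X)$ form a full subcategory of the category of quasi-coherent complexes on the derived fibre product $X \times^{\mathbf L}_S X$ \cite{BFN}.

\subsection{Crepant resolutions of threefolds}

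A noncommutative crepant resolution of a normal Gorenstein domain $R$ is an algebra $\End_R(M)$, with $M$ nonzero and reflexive, which has finite global dimension and is maximal Cohen--Macaulay over $R$.

\begin{theorem} \label{thm:known}
Let $Z$ be a normal quasi-projective Gorenstein threefold.
\begin{enumerate}
\item \cite{Ko, KM} Any two projective crepant resolutions of $Z$ are connected by flops over $Z$. A flop of a smooth threefold is smooth.
\item \cite[Sec.~3]{V1} Let $h: X \to Z$ be a projective crepant resolution with fibres of dimension at most one. There is a vector bundle $\cM$ on $X$, having $\cO_X$ as a summand, such that $\cM$ and $\cM^\vee$ are local projective generators of the perverse hearts ${}^{-1}\mathrm{Per}(X/Z)$ and ${}^{0}\mathrm{Per}(X/Z)$ respectively. Each induces a $Z$-linear equivalence of $\Perf(X)$ with the perfect complexes over a sheaf of noncommutative crepant resolutions, namely $\mathcal{E}nd(h_*\cM)$ or $\mathcal{E}nd(h_*\cM^\vee)$.
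\item \cite{IR, IW} Let $Z = \Spec R$, and let $\End_R(M)$ and $\End_R(N)$ be noncommutative crepant resolutions. Then the bimodule $\Hom_R(M,N)$ induces a derived equivalence between them.
\item \cite[Sec.~6]{V2} Let $Z = \Spec R$, and let $\Lambda = \End_R(M)$ be a noncommutative crepant resolution. There is a projective crepant resolution of $Z$ carrying a tilting bundle which has the same rank as $M$, and whose endomorphism $R$-algebra is $\Lambda$.
\end{enumerate}
\end{theorem}

In (4), a summand $R$ of $M$ gives a summand of rank one of the tilting bundle. After twisting by a line bundle we may take this summand to be trivial. Thus every local model of the second kind in Definition \ref{def:lc} is equivalent to one of the first kind. From now on we use only the first kind.

\subsection{Artin groups} \label{sec:artin}

Let $B$ be the Artin group of an ADE diagram, with generators $s_i$, and let $B^+$ be the monoid which they generate. Put $a \le b$ if $a^{-1}b \in B^+$. This is a lattice order: every finite nonempty set has a meet and a join \cite{BS, De}.

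For a set $J$ of vertices, we write $\Delta_J$ for the join of the $s_j$ with $j \in J$. It is a word in these $s_j$, and is the product of the corresponding elements for the connected components of $J$. When $J$ contains every vertex we write simply $\Delta$. For each $b \in B$, we have $\Delta^n b \in B^+$ for large $n$.

\subsection{Kleinian singularities} \label{sec:klein}

Let $A$ be the strict henselization of a threefold with a crepant resolution, at the generic point of a curve of singularities. Its residue field $\kappa$ is algebraically closed, and is abstractly isomorphic to $\C$. The ring $A$ is a rational double point, and any crepant resolution pulls back to the minimal resolution $f: X_A \to \Spec A$.

Let $C_i$ be the exceptional curves, and put $S_i = \cO_{C_i}(-1)$. The category
\[ \cC = \{ E \in \Perf(X_A) \mid Rf_* E = 0 \} \]
does not change when $A$ is completed. It has a bounded t-structure whose heart $\cH$ consists of the iterated extensions of the $S_i$.

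Let $\cM_A$ be the sum of the indecomposable projectives of ${}^{-1}\mathrm{Per}$, and put $\cN_A = \cM_A^\vee$. By \cite{AV, V1}, each of $f_*\cM_A$ and $f_*\cN_A$ contains every indecomposable reflexive $A$-module as a summand. Moreover
\[ \Lambda := \End(\cN_A) = \End_A(f_*\cN_A). \]
The equivalence $\RHom(\cN_A, -)$ identifies ${}^{0}\mathrm{Per}$ with $\mmod \Lambda$. It identifies $Rf_*$ with multiplication by the idempotent $e$ of the summand $\cO$, and $\cH$ with the modules killed by $e$. On the other hand, $\cC \cap {}^{-1}\mathrm{Per} = \cH[1]$.

The spherical twists are the autoequivalences
\[ T_i(E) = \Cone\big(\RHom(S_i, E) \otimes_\kappa S_i \to E\big). \]
They satisfy the braid relations \cite{ST}, so the Artin group $B$ acts on the set of hearts of bounded t-structures on $\cC$.

\begin{theorem} \label{thm:hearts}
This action is transitive \cite{HW}. The stabilizer of $\cH$ is trivial, and $\Delta \cH = \cH[-1]$ \cite{BT}.
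\end{theorem}

We use transitivity only for hearts of finite length. For these it also follows from the description of the space of stability conditions in \cite{Br2}, together with its connectedness \cite{BDL}.

\section{The sheaf of equivalences}

Here we turn the uniqueness problem into a question about torsors under a sheaf of ordinary groups.

\subsection{Discreteness and stalks}

Let $S$ be separated and noetherian, and let $f: X \to S$ be projective, with $X$ regular.

\begin{lemma} \label{lem:discrete}
The space of pointed $S$-linear autoequivalences of $(\Perf(X), \cO_X)$ is discrete. It is a point if $f$ is an isomorphism.
\end{lemma}
\begin{proof}
Its loop space at the identity is the fibre of the evaluation map $\Aut(\id) \to \Aut(\cO_X)$. The kernel of the identity functor is the structure sheaf of the diagonal, which lies in the heart of the standard t-structure on $X \times^{\mathbf L}_S X$. Its space of endomorphisms is therefore the discrete set $H^0(X, \cO_X)$. So the evaluation map is an equivalence, and the loop space is contractible.

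The second assertion holds because an $S$-linear functor out of $\Perf(S)$ is the same as its value on $\cO_S$.
\end{proof}

These autoequivalences thus form an \'etale sheaf of groups on $S$, which we denote $\cG_{X/S}$.

\begin{lemma} \label{lem:stalk}
The stalk of $\cG_{X/S}$ at a geometric point with strict henselization $A$ is the group of pointed $A$-linear autoequivalences of $\Perf(X_A)$.
\end{lemma}
\begin{proof}
We first note, as in \cite{BNP}, that the kernel $K$ of an $A$-linear endofunctor $\Phi$ has bounded coherent cohomology. Embed $X_A$ in $\mathbb{P}^n_A$, and push $K$ forward along the closed immersion into $\mathbb{P}^n \times X_A$. The twists of the resulting complex have direct images $\Phi(\cO(i))$ on $X_A$, and these are perfect. Beilinson's resolution then shows that the complex is itself perfect. Conversely, a bounded coherent kernel preserves perfect complexes, since $X$ is regular.

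Write $A$ as the filtered colimit of the rings $A_\alpha$ of affine \'etale neighbourhoods. On a noetherian derived scheme, morphisms between bounded coherent complexes commute with flat base change. Coherent sheaves over $A$ descend to some $A_\alpha$. By induction on the amplitude, so do bounded coherent kernels. The same holds for isomorphisms between kernels, and for the isomorphism $\Phi(\cO) \simeq \cO$.

Finally, suppose that a functor $\Phi$ over $A_\alpha$ becomes an equivalence over $A$. Let $G$ be a generator of $\Perf(X_{A_\alpha})$. The cone of $\RHom(G,G) \to \RHom(\Phi G, \Phi G)$ is bounded and coherent, and vanishes over $A$. Over $A$, the object $G$ is also a retract of a finite extension of shifts of $\Phi G$. Both statements then hold over some $A_\beta$, and $\Phi$ is an equivalence there.
\end{proof}

\subsection{Local equivalences}

\begin{definition} \label{def:psi}
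Let $Z$ be as in Theorem \ref{thm:known}. Let $h: X \to Z$ and $h': X' \to Z$ be projective crepant resolutions with fibres of dimension at most one. Choose bundles $\cM$ and $\cM'$ as in Theorem \ref{thm:known}(2), and put $N = h_*\cM^\vee$ and $M' = h'_*\cM'$. We define $\Psi_{X,X'}$ to be the composite
\[ \Perf(X) \simeq \Perf(\mathcal{E}nd\, N) \xrightarrow{\ - \otimes^{\mathbf L} \mathcal{H}om(M', N)\ } \Perf(\mathcal{E}nd\, M') \simeq \Perf(X'). \]
\end{definition}

This functor is $Z$-linear. It is an equivalence over each affine open subset by Theorem \ref{thm:known}(3), and hence globally. The middle arrow carries $\mathcal{H}om(N, \cO_Z)$ to $\mathcal{H}om(M', \cO_Z)$, so $\Psi_{X,X'}$ is pointed. By Lemma \ref{lem:discrete}, it is the identity over the locus where $h$ and $h'$ are isomorphisms.

Now let $\cD$ and $\cD'$ be locally classical crepant resolutions of $Y$. Write $\cG$ for the sheaf of pointed linear autoequivalences of $\cD$, and $\cI$ for the sheaf of pointed linear equivalences $\cD \to \cD'$.

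\begin{proposition} \label{prop:torsor}
The sheaf $\cI$ is a sheaf of sets, and is a right $\cG$-torsor for the \'etale topology. It has exactly one section over any \'etale $Y$-scheme whose image lies in the smooth locus.
\end{proposition}
\begin{proof}
The assertions are local, so we may assume that $Y$ is affine and that both categories come from projective crepant resolutions. Discreteness follows from Lemma \ref{lem:discrete}. The two resolutions are connected by flops, and each flop gives a pointed equivalence by Definition \ref{def:psi}. So $\cI$ has a section. The last assertion follows from Lemma \ref{lem:discrete}, because a crepant resolution is an isomorphism over the smooth locus.
\end{proof}

\section{Points of codimension two}

We next trivialize $\cI$ away from finitely many closed points. We keep the notation of Section \ref{sec:klein}.

\subsection{The stalk}

Let $G_A$ be the group of pointed $A$-linear autoequivalences of $\Perf(X_A)$. An element $\Phi$ of $G_A$ comes with a natural $A$-linear isomorphism
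\begin{equation} \label{eq:push}
Rf_* E = \RHom(\cO, E) \simeq \RHom(\cO, \Phi E) = Rf_* \Phi E.
\end{equation}
In particular $\Phi$ preserves $\cC$.

\begin{lemma} \label{lem:free}
If $\Phi \in G_A$ and $\Phi \cH = \cH$, then $\Phi = 1$.
\end{lemma}
\begin{proof}
An object $E$ lies in $\mmod \Lambda$ if and only if $Rf_*E$ is concentrated in degree zero and
\[ \Hom(E, H[-n]) = 0 = \Hom(H[n], E) \qquad \text{for all } H \in \cH,\ n > 0. \]
These conditions are clearly necessary. Conversely, the first implies that the cohomology modules of $E$ in nonzero degrees lie in $\cH$. A top cohomology module in positive degree, or a bottom one in negative degree, would then violate the displayed vanishing.

It follows that $\Phi$ restricts to an autoequivalence of $\mmod \Lambda$. So $\Phi \cN_A$ is projective. The functor $f_*$ is fully faithful on projectives, since $\Lambda = \End_A(f_*\cN_A)$. Hence \eqref{eq:push} lifts uniquely to an isomorphism $\cN_A \simeq \Phi \cN_A$. By naturality it commutes with the action of $\Lambda$, and on the summand $\cO$ it is the given pointing.

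The bimodule which represents $\Phi$ is therefore concentrated in degree zero and isomorphic to the diagonal bimodule, compatibly with the pointing.
\end{proof}

The functor $\Perf(\kappa) \to \Perf(X_A)$ given by $V \mapsto V \otimes_\kappa S_i$ is $A$-linear, because $C_i$ maps to the closed point. Its right adjoint is then $A$-linear, and so is $T_i$. By duality $\RHom(S_i, \cO) = 0$, so $T_i$ fixes $\cO$. Thus $T_i \in G_A$.

\begin{proposition} \label{prop:stalk}
The assignment $s_i \mapsto T_i$ defines an isomorphism $B \to G_A$.
\end{proposition}
\begin{proof}
Each braid relation, viewed as a word in the $T_i$, fixes $\cH$. It is therefore trivial in $G_A$ by Lemma \ref{lem:free}, and we obtain a homomorphism. This is injective because the stabilizer of $\cH$ in $B$ is trivial.

Given $\Phi \in G_A$, Theorem \ref{thm:hearts} provides $b \in B$ with $b\cH = \Phi\cH$. Then $\Phi = b$ by Lemma \ref{lem:free}.
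\end{proof}

\subsection{Galois descent}

Let $\eta$ be the point underlying $A$, and let $\Gamma$ be its absolute Galois group. The action of $\Gamma$ on $X_A$ permutes the $S_i$. So the action on the stalk $G_A = B$ is by automorphisms of the diagram.

The next lemma is a standard use of the lattice order; for its first part see \cite{Mi, Cr}. We include the proof.

\begin{lemma} \label{lem:galois}
Let a profinite group $\Gamma$ act continuously on $B$ by diagram automorphisms.
\begin{enumerate}
\item The group $B^\Gamma$ is generated by the elements $\Delta_J$, where $J$ runs over the orbits of vertices.
\item Every right $B$-torsor $P$ with a compatible continuous action of $\Gamma$ has a fixed point.
\end{enumerate}
\end{lemma}
\begin{proof}
The action preserves the order, so $\Delta$ and each such $\Delta_J$ are invariant. Let $b \ne 1$ be invariant and positive. Then $s_i \le b$ for some $i$, and hence $\Delta_J \le b$, where $J$ is the orbit of $i$. The element $\Delta_J^{-1} b$ is invariant, positive and shorter than $b$. By induction, $b$ is a product of elements $\Delta_J$. For an arbitrary invariant $b$, we apply this to $\Delta$ and to $\Delta^n b$ with $n$ large. This proves (1).

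For (2), order $P$ by declaring that $p \le pb$ for $b \in B^+$. The choice of any base point identifies this ordered set with $B$, so it is a lattice. The group $\Gamma$ preserves the order and has finite orbits. The meet of an orbit is a fixed point.
\end{proof}

Let $V \to S$ be \'etale, and suppose that it is an isomorphism over the reduced complement of an open subset $S^\circ$. Then any \'etale sheaf $\mathcal F$ satisfies the Nisnevich gluing formula
\begin{equation} \label{eq:nis}
\mathcal F(S) = \mathcal F(S^\circ) \times_{\mathcal F(V \times_S S^\circ)} \mathcal F(V).
\end{equation}

\begin{proposition} \label{prop:generic}
The torsor $\cI$ has a section over the complement of a finite set of closed points of $Y$.
\end{proposition}
\begin{proof}
Let $\eta$ be the generic point of a curve $C \subseteq \Sing Y$. By Lemma \ref{lem:stalk} and Proposition \ref{prop:stalk}, the stalk $\cI_{\bar\eta}$ is a torsor under a group isomorphic to $B$. This isomorphism depends on the choice of a local model for $\cD$, so we argue through a fixed model.

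The minimal resolution of $\Spec \cO_{Y,\eta}$ spreads out to a projective crepant resolution $X_0$ of a Zariski neighbourhood of $\eta$. Let $\cI_0$ be the sheaf of pointed linear equivalences $\Perf(X_0) \to \cD$. By Proposition \ref{prop:torsor}, its stalk at $\bar\eta$ is a torsor under $G_A = B$, on which $\Gamma$ acts by diagram automorphisms. Lemma \ref{lem:galois}(2) provides a fixed point.

This fixed point is represented by a section of $\cI_0$ over an \'etale neighbourhood $V$ of $\eta$ with trivial residue field extension. Shrinking $V$, we find a Zariski neighbourhood $Y_\eta$ of $\eta$ such that $\Sing Y_\eta = C \cap Y_\eta$, and such that $V \to Y_\eta$ is an isomorphism over this curve. Sections over the smooth locus exist and are unique, so \eqref{eq:nis} gives a section of $\cI_0$ over $Y_\eta$.

The same argument applies to $\cD'$. After shrinking $Y_\eta$ again, we compose the two equivalences to obtain a section of $\cI$ over $Y_\eta$.

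For distinct $\eta$, the sets $Y_\eta$ meet only inside the smooth locus. These sections therefore glue with one another, and with the section over the smooth locus. The complement of the union of these open sets is finite.
\end{proof}

\section{Extension across closed points}

Our aim is now to lift the generators $\Delta_J$. We begin with a single contraction.

\begin{lemma} \label{lem:half}
Let $h: X \to Z$ be as in Definition \ref{def:psi}, and put $\Theta = \Psi_{X,X}$. The germ of $\Theta$ at a geometric generic point of a curve in $\Sing Z$ is $\Delta^{-1}$.
\end{lemma}
\begin{proof}
Over the strict henselization $A$ of this point, both $h_*\cM$ and $h_*\cM^\vee$ contain all indecomposable reflexive modules as summands. So the bimodule in Definition \ref{def:psi} induces a Morita equivalence. Thus $\Theta$ carries ${}^{0}\mathrm{Per}$ onto ${}^{-1}\mathrm{Per}$. Intersecting with $\cC$, we find
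\[ \Theta\cH = \cH[1] = \Delta^{-1}\cH. \]
Lemma \ref{lem:free} now gives the claim.
\end{proof}

\begin{theorem} \label{thm:extend}
Let $Y$ be quasi-projective, and let $f: X \to Y$ be a projective crepant resolution. Then the homomorphism
\[ \cG_{X/Y}(Y) \to \prod_\eta B_\eta \]
is surjective. Here $\eta$ runs over the generic points of the curves in $\Sing Y$.
\end{theorem}
\begin{proof}
Fix $\eta$, and a Galois orbit $J$ of vertices of its diagram. By Lemma \ref{lem:galois}(1), it is enough to construct an autoequivalence whose germ is $\Delta_J^{-1}$ at $\eta$, and is trivial at every other generic point $\eta'$.

The orbit $J$ corresponds to a prime divisor $E \subset X$ whose image is the closure of $\eta$. For small rational $\epsilon > 0$, the pair $(X, \epsilon E)$ is klt. We run its minimal model program over $Y$ \cite{KM}. Since $K_X$ is pulled back from $Y$, each step contracts a ray which is $K$-trivial and $E$-negative. So each small step is a flop, and preserves smoothness.

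By the negativity lemma, the strict transform of $E$ is never nef over $Y$. Hence, after finitely many flops, we reach a projective crepant resolution $X' \to Y$ and a divisorial contraction $h: X' \to Z$ over $Y$. The contracted curves have negative intersection with the strict transform $E'$, so the exceptional locus of $h$ is $E'$.

The image of $E'$ in $Y$ is a curve, so $h(E')$ is a curve too. As $E'$ is an irreducible surface, all fibres of $h$ have dimension at most one. The variety $Z$ is quasi-projective and has rational singularities, and $K_Z$ is the pullback of $K_Y$. So $Z$ is Gorenstein, and Lemma \ref{lem:half} applies to $h$. Let $\Theta$ be the resulting autoequivalence of $\Perf(X')$. Being $Z$-linear, it is also $Y$-linear.

We compute its germs over $Y$. Over a neighbourhood of any $\eta' \ne \eta$, the map $h$ is an isomorphism, so $\Theta$ is the identity there.

Let $A$ be the strict henselization at $\eta$. Then $Z_A$ is obtained from the minimal resolution $X'_A$ by contracting the curves $C_j$ with $j \in J$. It has one singular point for each connected component of $J$. The twists $T_j$ with $j \in J$ are $Z_A$-linear, so $\Delta_J$ defines a section of $\cG_{X'_A/Z_A}$. Its germ at each singular point is the element $\Delta$ of the corresponding component.

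The strict henselizations of $Z_A$ at these points are strict henselizations of $Z$ at the generic point of $h(E')$. By Lemmas \ref{lem:stalk} and \ref{lem:half}, the section $\Delta_J \Theta$ has trivial germ at each of them. Its other germs are trivial by Lemma \ref{lem:discrete}. Thus $\Theta = \Delta_J^{-1}$ over $A$.

Finally, let $\Psi: \Perf(X) \to \Perf(X')$ be the composite of the equivalences which Definition \ref{def:psi} attaches to the flops. There are finitely many flopping curves, and each maps to a closed point of $Y$. Away from these points we have $X = X'$, and $\Psi$ is the identity. So $\Psi^{-1} \Theta \Psi$ has the required germs.
\end{proof}

\begin{remark}
The proof uses that each generator of $B_\eta$ belongs to a divisor, which can be contracted by itself on a suitable model. The curves of singularities in the example of \cite{HS} have codimension three, and there is no exceptional divisor over them.
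\end{remark}

\section{Global equivalences}

\begin{theorem} \label{thm:unique}
Any two locally classical crepant resolutions $\cD$ and $\cD'$ of $Y$ are equivalent as pointed $Y$-linear categories.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:generic}, there is a section $s \in \cI(Y^\circ)$, where $Y \setminus Y^\circ$ is a finite set of closed points. It suffices to extend $s$ over one such point $y$.

Choose a connected affine \'etale neighbourhood $(U,u)$ of $y$ with the following properties. The scheme $U^\circ = U \setminus \{u\}$ maps into $Y^\circ$. The category $\cD_U$ is identified with $\Perf(X)$ for a projective crepant resolution $X \to U$. There is a section $t \in \cI(U)$.

Over $U^\circ$ we have $s = tg$ for a unique $g \in \cG_{X/U}(U^\circ)$. The germ of $g$ at each generic point $\eta$ of a curve in $\Sing U$ is Galois invariant, so it lies in $B_\eta$. By Theorem \ref{thm:extend}, there is a section $g' \in \cG_{X/U}(U)$ with the same germs at all these points.

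The locus in $U^\circ$ where $g$ and $g'$ agree is open. It contains the smooth locus and every $\eta$, so its complement in $U^\circ$ is a finite set of closed points. We remove this set from $U$. Now $s$ and $tg'$ agree over $U^\circ$, and by \eqref{eq:nis} they glue to a section over $Y^\circ \cup \{y\}$.
\end{proof}

\begin{proposition} \label{prop:space}
If $Y$ has a locally classical crepant resolution, then it has a proper crepant resolution $X \to Y$ by a smooth algebraic space, which is projective \'etale locally on $Y$.
\end{proposition}
\begin{proof}
The singularities of $Y$ in codimension two are rational double points. Their minimal resolutions spread out to a projective crepant resolution $X^\circ \to Y^\circ$, where $Y \setminus Y^\circ$ is finite.

For $y \notin Y^\circ$, choose an \'etale neighbourhood $(U,u)$ which has a projective crepant resolution $X_U$, and such that $U \setminus \{u\}$ maps into $Y^\circ$. At each point of codimension two, both $X_U$ and the pullback of $X^\circ$ restrict to the minimal resolution. So after removing finitely many closed points other than $u$, they are isomorphic over $U \setminus \{u\}$.

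Gluing along these isomorphisms produces an algebraic space $X \to Y$. Smoothness, properness and crepancy may be checked \'etale locally on $Y$.
\end{proof}

The category $\Perf(X)$ is locally classical, so Theorem \ref{thm:main} follows.

\section{Examples}

\subsection{Two branches}

The threefold $xy = a^2b^2$ has $A_1$ singularities along the $a$-axis and the $b$-axis, and has a projective toric crepant resolution. By Theorem \ref{thm:extend}, some autoequivalence of this resolution is the spherical twist along one axis and the identity along the other.

The local model in \cite{HS} is the fourfold $xy = u(u+ab)$, which is also singular along these two axes. There the corresponding autoequivalence exists only away from the origin, and it is used as the gluing map.

\subsection{A Calabi--Yau threefold with many loops}

Let $Y = (E_1 \times E_2 \times E_3)/(\Z/2)^2$, where the $E_i$ are elliptic curves and the group acts by even sign changes. The singular locus consists of $48$ rational curves of $A_1$ singularities. They meet in threes at $64$ points, and each contains four of these points. So the incidence graph has first Betti number $192 - 112 + 1 = 81$.

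At each of the $192$ incidences one may reglue the derived category of a crepant resolution by any power of the spherical twist. If the three twists at each point extended only together, there would be an integer monodromy around every loop. Theorem \ref{thm:main} shows that all the categories so obtained are equivalent.

\subsection{Orbifolds}

Let $\mathcal{X}$ be a smooth separated Deligne--Mumford stack with trivial generic stabilizer, and let $\mathcal{X} \to Y$ be its coarse moduli space. Assume that the stabilizers act on the tangent spaces with determinant one. \'Etale locally, $\Perf(\mathcal{X})$ is the category of perfect modules over a skew group algebra, which is a noncommutative crepant resolution. So $\Perf(\mathcal{X})$ is locally classical.

Theorem \ref{thm:main} then supplements the McKay correspondence of \cite{BKR}. Orbifold charts and resolved charts may be glued along arbitrary pointed linear derived equivalences, and the result is always equivalent to $\Perf(\mathcal{X})$.

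\subsection{A nodal quintic}

Let $Y \subset \mathbb{P}^4$ be a quintic whose only singularity is one node. It has small resolutions by algebraic spaces, and so has a locally classical crepant resolution. But $Y$ is locally factorial and terminal, so it has no crepant resolution by a scheme. Algebraic spaces are therefore needed in Theorem \ref{thm:main}.

\end{document}
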